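\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\setlist[enumerate]{label=\textup{(}\alph*\textup{)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vv}{\mathfrak{v}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Nilpotence exponents and Toda's differentials \\
for the odd primary Kervaire classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

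\begin{abstract}
Let $p$ be an odd prime and let $b_{j}$ be the Kervaire classes in the
cohomology of the mod $p$ Steenrod algebra. We show that $b_{j}$
supports a nonzero $d_{2p-1}$ in the classical Adams spectral sequence
if and only if $1 \leq j \leq p-2$. Behind this is a large change in
how nilpotent these classes are. The height of $b_{1}$ lies between
$p^{p-3}$ and $3p^{p-2}$, while for $p \geq 5$ and $j \geq p-1$ the
height of $b_{j}$ is exactly $p$.
\end{abstract}

\subjclass{Primary 55T15; Secondary 55S10, 55Q45, 20G10}

\maketitle

\section{Introduction}

Fix an odd prime $p$, put $q=2p-2$, and let $A$ be the mod $p$
Steenrod algebra. The symbol $\doteq$ means equality up to a nonzero
scalar.

Palmieri \cite{palmieri-odd} has recently extended much of his Quillen
stratification theorem \cite{palmieri-2} to odd primes. In particular,
a class in $H^{*}(A) = \Ext_{A}^{*}(\Fp, \Fp)$ is nilpotent as soon as
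it restricts to zero over a certain sub-Hopf algebra $D$. This tells us
which classes are nilpotent, but it does not give their \emph{heights},
the least exponents at which their powers vanish. To use nilpotence in
the Adams spectral sequence one needs the heights. In this paper we
study them for the Kervaire classes
\[
b_{j} \in \Ext_{A}^{2,\, qp^{j+1}}(\Fp, \Fp), \qquad j \geq 0.
\]
We also write $h_{j} = [\xi_{1}^{p^{j}}]$. In \cite{palmieri-odd} these
classes are called $b_{1j}$ and $h_{1j}$.

The class $b_{0}$ is not nilpotent, and the other $b_{j}$ restrict to
zero over $D$. Their nilpotence is part of the input to Palmieri's
theorem. At $p=3$ it follows from Nakamura's relation $b_{1}^{2} =
h_{1}x$, and for general $p$ it is an unpublished result of Burklund,
Levy, and Pstr\k{a}gowski. See \cite[Section 4 and Appendix
A]{palmieri-odd} for both.

The powers of these classes enter an old problem. Toda \cite{toda1,
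toda2} found the differential $d_{2p-1}(b_{1}) \doteq h_{0} b_{0}^{p}$,
and one expects
\[
d_{2p-1}(b_{j}) \doteq h_{0} b_{j-1}^{p}
\]
for every $j \geq 1$. The difficulty is to decide whether the right
side is zero. At $p=3$, Nakamura's relation shows that it is zero for
$j=2$. Ravenel \cite{ravenel-arf} proved that $b_{j}$ is not a
permanent cycle when $p \geq 5$ and $j \geq 1$, but his proof takes
place in the Adams--Novikov spectral sequence and does not give the
length of the Adams differential. As far as we know, it has remained
open for which $j$ Toda's formula gives a nonzero Adams differential.
Our first theorem answers this at every odd prime.

\begin{maintheorem}\label{thm-diff}
For each $j \geq 1$, the class $b_{j}$ survives to $E_{2p-1}$ in the
classical Adams spectral sequence for the sphere, and $d_{2p-1}(b_{j})
\doteq h_{0} b_{j-1}^{p}$. This differential is nonzero if and only if
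$j \leq p-2$.
\end{maintheorem}

So the failure of Toda's differential at $p=3$ is an instance of
something that happens at every odd prime, beginning with $b_{p-1}$.
By Ravenel's theorem, when $p \geq 5$ each $b_{j}$ with $j \geq p-1$
supports a strictly longer differential.

Theorem~\ref{thm-diff} rests on two algebraic results. The first says
that the later Kervaire classes are very nilpotent.

\begin{maintheorem}\label{thm-relations}
The following hold in $H^{*}(A)$.
\begin{enumerate}
\item If $j \geq p-2$, then $h_{j+1} b_{j}^{p-1} = 0$ and $h_{0}
b_{j}^{p} = 0$.
\item If $j \geq p-1$, then $b_{j}^{p} = 0$. If also $p \geq 5$, then
$b_{j}$ has height exactly $p$.
\item $b_{0} b_{1} \cdots b_{p-1} = 0$.
\end{enumerate}
\end{maintheorem}

Part (b) is the odd primary analog of the mod 2 relation $h_{j}^{4}=0$
for $j \geq 1$. The second result says that the early classes have very
large height. Put
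\[
[j] = \frac{p^{j}-1}{p-1}, \qquad e = [1] + [2] + \dots + [p-1],
\]
so that $p^{p-2} < e < 3p^{p-2}$.

\begin{maintheorem}\label{thm-height}
\begin{enumerate}
\item If $p \sum_{j} k_{j} [j] < e$, then $h_{0} \prod_{j}
b_{j}^{k_{j}}$ is nonzero in $H^{*}(A)$.
\item The height of $b_{1}$ is at least $e/p$ and at most $e$.
\end{enumerate}
\end{maintheorem}

For example, when $p=11$ we have $b_{10}^{11}=0$, while $b_{1}^{k} \neq
0$ for $k = 2 \cdot 10^{8}$. In general, the kernel of the
$F$-isomorphism in \cite{palmieri-odd} contains a class of
cohomological degree two whose height grows faster than exponentially
in $p$. We do not find the exact height of $b_{1}$, and we do not
identify the longer differentials; see Section~\ref{sec-discussion}.
None of our proofs uses the work of Burklund, Levy, and
Pstr\k{a}gowski.

Here is the idea. The group scheme defined by the reduced powers has no
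points of order $p$ over a field, but its quotient with coordinates
$\xi_{1}, \dots, \xi_{p-1}$ does. Every monomial in the $b_{j}$ is
detected on a cyclic subgroup of this quotient, and so is the class
$\kappa$ which $\xi_{p}$ is there to kill. Deforming the cyclic
subgroup gives Theorem~\ref{thm-height}(a). For the relations, we show
that certain cohomology groups of the quotient are one-dimensional, and
we use the cyclic subgroup to see that they are spanned by multiples of
$\kappa$.

Detecting the $b_{j}$ on a cyclic group of order $p$ is Ravenel's idea
\cite{ravenel-arf}; his group lies in a Morava stabilizer group. The
deformation we use is one of the group schemes of Tate and Oort
\cite{tate-oort}, and it plays the role that infinitesimal
one-parameter subgroups play for Suslin, Friedlander, and Bendel
\cite{sfb}. Lemma~\ref{lemma-move} uses an elementary case of Kostant's
calculation \cite{kostant}, and a link between $p$th exterior powers
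and Frobenius twists like the one in Lemma~\ref{lemma-matrix} appears
in work of Petrov \cite{petrov}. The formula for $d_{2p-1}$ comes from
Toda's extended power argument \cite{toda2}, carried out in filtered
spectra. Burklund and Xu \cite{burklund-xu} use extended powers in a
similar way at the prime 2.

The paper is organized as follows. Section~\ref{sec-prelim} contains
notation and background. In Section~\ref{sec-order-p} we restrict to
group schemes of order $p$, and in Section~\ref{sec-frobenius} we bound
some cohomology groups by working along the Frobenius map. We combine
these in Section~\ref{sec-relations} to finish the proofs of
Theorems~\ref{thm-relations} and~\ref{thm-height}.
Theorem~\ref{thm-diff} is proved in Section~\ref{sec-diff}, and
Section~\ref{sec-discussion} gives two further consequences and some
questions.

\section{Preliminaries}\label{sec-prelim}

\subsection{Hopf algebras and comodules}

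Let $P^{\vee} = \Fp[\xi_{1}, \xi_{2}, \dots]$ be the polynomial part of
the dual Steenrod algebra, and let $P_{<p}^{\vee}$ be its sub-Hopf
algebra $\Fp[\xi_{1}, \dots, \xi_{p-1}]$. We halve the usual degrees,
so that $|\xi_{n}| = p^{n}-1$. For a left comodule $M$ over a Hopf
algebra $\Gamma$, we write $H^{s,d}(\Gamma; M)$ for the cohomology of
the cobar complex in cohomological degree $s$ and internal degree $d$.
When $\Gamma$ is $P^{\vee}$ or $P_{<p}^{\vee}$ we drop the superscript,
and we omit trivial coefficients.

For $0 \leq i \leq j$ put $g_{ij} = \xi_{j-i}^{p^{i}}$. Then $|g_{ij}| =
p^{j}-p^{i}$, and Milnor's coproduct becomes
\[
g_{ij} \mapsto \sum_{k=i}^{j} g_{kj} \otimes g_{ik}.
\]
We need the following objects.
\begin{itemize}
\item $\Gamma_{i} = \Fp[g_{ij} : j>i]$ is the sub-Hopf algebra of
$p^{i}$th powers in $P^{\vee}$. It is concentrated in degrees divisible
by $p^{i}$, and it is isomorphic to $P^{\vee} = \Gamma_{0}$ with degrees
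multiplied by $p^{i}$.
\item $V_{i}$ is the $\Gamma_{i}$-comodule with basis $x_{i}, x_{i+1},
\dots$, where $|x_{j}| = p^{j}$ and $x_{j} \mapsto \sum_{k=i}^{j} g_{kj}
\otimes x_{k}$. The element $x_{i}$ is primitive, and the quotient by it
is $V_{i+1}$.
\item $V_{[i,j]} \subseteq V_{i}$ is the span of $x_{i}, \dots, x_{j}$.
If $j-i<p$, it is a comodule over $P_{<p}^{\vee}$.
\end{itemize}

The Cartan--Eilenberg spectral sequence for the exterior part of $A$
collapses \cite[Theorem 4.4.3]{ravenel-green}, giving
\begin{equation}\label{eqn-cess}
H^{*}(A) \cong \bigoplus_{k \geq 0} H^{*}(P; S^{k}V_{0}).
\end{equation}
Here $x_{0}$ corresponds to $a_{0}$, and $H^{\sigma,d}(P; S^{k}V_{0})$
lies in Adams filtration $\sigma+k$ and stem $2d-2k-\sigma$. This group
is zero unless $p-1$ divides $d-k$. The summand $H^{*}(P)$ is a
subalgebra containing the $h_{j}$ and $b_{j}$, so we may prove
Theorems~\ref{thm-relations} and~\ref{thm-height} there.

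\subsection{Cohomology and Steenrod operations}

Up to sign, $b_{j}$ is represented by $\beta(\xi_{1}^{p^{j}})$, where
for a primitive element $t$ we put
\[
\beta(t) = \sum_{0<i<p} \frac{1}{p} \binom{p}{i} [t^{i} \,|\, t^{p-i}].
\]
We write $\PP^{i}$ and $\beta\PP^{i}$ for May's Steenrod operations
\cite{may}, indexed as for an ungraded Hopf algebra. They are natural
and satisfy the Cartan formula, and $\PP^{0}$ is the algebra map induced
by the $p$th power map. We have
\[
\PP^{0} h_{j} = h_{j+1}, \qquad \PP^{0} b_{j} = b_{j+1}, \qquad
\beta\PP^{0} h_{j} \doteq b_{j}, \qquad \beta\PP^{0} b_{j} = 0.
\]
Applying $\beta\PP^{0}$, $\beta\PP^{1}$, $\PP^{p}$, $\PP^{p^{2}}, \dots$
in turn to the relation $h_{1}h_{0}=0$ gives $b_{1}^{p^{j}} b_{j} \doteq
b_{0}^{p^{j}} b_{j+1}$ for $j \geq 1$; see \cite[Section
5.1]{palmieri-odd}. By induction on $j$,
\begin{equation}\label{eqn-toric}
b_{1}^{[j]} \doteq b_{0}^{[j]-1} b_{j} \qquad (j \geq 1).
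\end{equation}

\subsection{Euler classes}

Consider an extension
\[
0 \to W \to \widetilde{W} \to \Fp \to 0
\]
of representations of a unipotent group scheme, with $\dim W = r < p$.
It defines a class $u \in H^{1}(W)$. The representation $\Lambda^{r}W$
is trivial, so multiplying in the exterior algebra on $W$ gives a class
\[
u^{r} \in H^{r}(\Lambda^{r}W) \cong H^{r}(\Fp).
\]
We call it the \emph{Euler class} of $\widetilde{W}$.

For $0<j-i<p$, let $\chi_{ij}$ be the Euler class of $V_{[i,j]}$ and let
$\theta_{ij}$ be the Euler class of its dual. Both lie in
$H^{j-i}(P_{<p})$, in internal degrees
\[
|\chi_{ij}| = \sum_{k=i}^{j-1} (p^{j}-p^{k}), \qquad
|\theta_{ij}| = \sum_{k=i+1}^{j} (p^{k}-p^{i}).
\]
Since $g_{ij}^{p} = g_{i+1,j+1}$, we have $\PP^{0}\theta_{ij} =
\theta_{i+1,j+1}$.

\begin{lemma}\label{lemma-euler}
Let $C$ be a cyclic group of order $p$. An indecomposable
$\Fp C$-module of dimension $p$ or $p-1$ has nonzero Euler class.
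\end{lemma}

\begin{proof}
First let $\widetilde{W} = \Fp C$. The connecting map of
\[
0 \to \Lambda^{i}W \to \Lambda^{i}\widetilde{W} \to \Lambda^{i-1}W \to 0
\]
is multiplication by $\pm u$. For $0<i<p$ the module
$\Lambda^{i}\widetilde{W}$ is free, because $C$ permutes its $i$-element
subsets freely. Since $u \neq 0$, it follows that $u^{i} \neq 0$ for all
$i \leq p-1$.

The indecomposable module of dimension $p-1$ is the quotient of
$\widetilde{W}$ by its socle. Its Euler class is therefore the image of
$u^{p-2}$ under a surjection $\Lambda^{p-2}W \to \Fp$. Now
$\Lambda^{p-2}W \cong W^{*}$ is indecomposable and not free. The odd
cohomology groups of such a module are naturally its coinvariants, so
the surjection is an isomorphism on $H^{p-2}$.
\end{proof}

\section{Restricting to group schemes of order \texorpdfstring{$p$}{p}}
\label{sec-order-p}

Let $R$ be a commutative $\Fp$-algebra and fix $\lambda \in R$. Put
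\[
O_{\lambda} = R[T]/(T^{p} - \lambda T),
\]
with $T$ primitive. In this Hopf algebra $T^{p^{j}} = \lambda^{[j]} T$.
Let $e_{k} = [0] + [1] + \dots + [k-1]$, so that $e_{p} = e$.

\begin{lemma}\label{lemma-exp}
The formula $\xi_{k} \mapsto \lambda^{e_{k}} T^{k}/k!$, for $k<p$,
defines a map of Hopf algebras $R \otimes P_{<p}^{\vee} \to
O_{\lambda}$. If $\lambda^{e}=0$, it extends to $R \otimes P^{\vee}$ by
sending $\xi_{k}$ to zero for $k \geq p$.
\end{lemma}

\begin{proof}
For $i, l < p$, the term $\xi_{l}^{p^{i}} \otimes \xi_{i}$ is sent to
\[
\lambda^{p^{i} e_{l} + l[i] + e_{i}} \, \frac{T^{l}}{l!} \otimes
\frac{T^{i}}{i!}.
\]
Since $p^{i}[r] + [i] = [i+r]$, the exponent of $\lambda$ is $e_{i+l}$.
For $k<p$, the binomial theorem now shows that the coproduct of
$\xi_{k}$ is preserved. For $k \geq p$, each term of the coproduct of
$\xi_{k}$ is sent to a multiple of $\lambda^{e_{k}}$, and $e_{k} \geq
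e$.
\end{proof}

The elements $1, T, \dots, T^{p-1}$ form a basis of $O_{\lambda}$, and
their coproducts do not involve $\lambda$. So the cobar complex does not
depend on $\lambda$, and its cohomology ring is
\[
R \otimes \Lambda(h) \otimes \Fp[b], \qquad h = [T], \quad b = \beta(T).
\]
The map in the lemma sends
\begin{equation}\label{eqn-images}
h_{j} \mapsto \lambda^{[j]} h, \qquad b_{j} \mapsto \pm \lambda^{p[j]} b.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-height}(a)]
Take $R = \Fp[\lambda]/(\lambda^{e})$. By Lemma~\ref{lemma-exp} we get a
ring map defined on $H^{*}(P)$. By \eqref{eqn-images} it sends the given
monomial to $\pm \lambda^{N} h b^{k}$, where $N = p \sum k_{j}[j] < e$
and $k = \sum k_{j}$. This is nonzero.
\end{proof}

Now take $R=\Fp$ and $\lambda=1$. Then $O_{\lambda}$ is the ring of
functions on a cyclic group $C$ of order $p$, and we get a restriction
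map $H^{*}(P_{<p}) \to H^{*}(C)$.

\begin{definition}
A class in $H^{*}(P_{<p})$ is \emph{visible} if its restriction to $C$
is nonzero. We let
\[
\kappa = \sum_{0<k<p} [g_{kp} \,|\, g_{0k}] \in H^{2,\, p^{p}-1}(P_{<p}).
\]
\end{definition}

This cocycle is the reduced coproduct of $\xi_{p}$, so $\kappa$ maps to
zero in $H^{*}(P)$.

\begin{lemma}\label{lemma-visible}
\begin{enumerate}
\item The classes $h_{j}$, $b_{j}$, and $\kappa$ are visible. So are
$\chi_{ij}$ and $\theta_{ij}$ when $j-i$ is $p-2$ or $p-1$.
\item A product of visible classes is visible if at most one factor has
odd cohomological degree.
\item If $z$ is visible and has odd cohomological degree, then
$\beta\PP^{0}z$ is visible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h_{j}$ and $b_{j}$ use \eqref{eqn-images}. The class $\kappa$
restricts to $\sum [T^{p-k}|T^{k}]/(k!\,(p-k)!)$, a nonzero multiple of
$\beta(T)$. Each $g_{k,k+1}$ restricts to $T$, so $V_{[i,j]}$ and its
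dual restrict to indecomposable modules, and Lemma~\ref{lemma-euler}
applies. Parts (b) and (c) follow from $H^{*}(C) = \Lambda(h) \otimes
\Fp[b]$ and $\beta\PP^{0}(hb^{k}) \doteq b^{k+1}$.
\end{proof}

\section{Reducing along the Frobenius map}\label{sec-frobenius}

In this section we bound three cohomology groups by passing from
$\Gamma_{i}$ to $\Gamma_{i+1}$, one $i$ at a time.

\subsection{Two spectral sequences}

The Hopf algebra quotient of $\Gamma_{i}$ by $\Gamma_{i+1}$ is
\[
K_{i} = \Fp[g_{ij} : j>i]/(g_{ij}^{p}),
\]
in which each $g_{ij}$ is primitive. It is dual to the restricted
enveloping algebra of an abelian Lie algebra $\vv_{i}$ with zero
restriction. Under the conjugation coaction, the correspondence $g_{ij}
\leftrightarrow x_{j}$ identifies $\vv_{i}^{*}$ with $V_{i+1}$, with
degrees lowered by $p^{i}$. The Frobenius twist of $\vv_{i}^{*}$ is then
$V_{i+2}$, with degrees lowered by $p^{i+1}$.

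For a $\Gamma_{i}$-comodule $M$ we have the Cartan--Eilenberg spectral
sequence
\begin{equation}\label{eqn-ce}
H^{*}(\Gamma_{i+1}; H^{*}(K_{i}; M)) \Rightarrow H^{*}(\Gamma_{i}; M).
\end{equation}
In internal degree $d$ it only involves the part of $H^{*}(K_{i};M)$ in
degrees congruent to $d$ modulo $p^{i+1}$. We also have the spectral
sequence from ordinary to restricted Lie algebra cohomology
\cite[I.9.20]{jantzen}, which is compatible with conjugation. Suppressing
the degree shifts, it reads
\begin{equation}\label{eqn-fp}
E_{2}^{2r,m} = S^{r}V_{i+2} \otimes H^{m}(\vv_{i}; M) \Rightarrow
H^{2r+m}(K_{i}; M).
\end{equation}
Everything here is of finite type, so the infinite dimension of
$\vv_{i}$ causes no trouble. For trivial coefficients \eqref{eqn-fp}
collapses. Thus $H^{n}(K_{i})$ has a filtration with quotients
\begin{equation}\label{eqn-trivial}
\Lambda^{m}V_{i+1} \otimes S^{r}V_{i+2}, \qquad m+2r=n,
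\end{equation}
with degrees lowered by $mp^{i} + rp^{i+1}$.

We keep track of the groups
\[
N_{i}(c,a;s,d) = \bigoplus_{r \geq 0} H^{s-2r,\, d+rp^{i}}
(\Gamma_{i};\, S^{c}V_{i} \otimes \Lambda^{a}V_{i} \otimes S^{r}V_{i+1}).
\]
The coefficients in the $r$th summand begin in degree at least
$(c+a)p^{i} + rp^{i+1}$, with equality only if $a \leq 1$. Hence
\begin{equation}\label{eqn-end}
N_{i}(c,a;s,(c+a)p^{i}) \neq 0 \quad \text{implies} \quad a \leq 1
\text{ and } s=0.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{lemma-start}
Suppose that $p^{i+2}$ divides $d$ and that $s \leq 2p-1$. Suppose that
the map $H^{*,d}(\Gamma_{i+1}) \to H^{*,d}(\Gamma_{i})$ is not onto in
degree $s$, or is not one-to-one in degree $s+1$. Then either
\begin{enumerate}
\item $N_{i+1}(0,p;\, s-p,\, d+p^{i+1}) \neq 0$, or
\item $N_{i+2}(c,p-c;\, s-p-c,\, d+p^{i+2}) \neq 0$ for some $c$ with $1
\leq c \leq p-1$.
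\end{enumerate}
\end{lemma}

\begin{proof}
The spectral sequence \eqref{eqn-ce} must be nonzero off its base in
total degree $s$. So one of the comodules \eqref{eqn-trivial} with $(m,r)
\neq (0,0)$ contributes in that degree. The internal degree forces $p$
to divide $m$, and so $m$ is $0$ or $p$. If $m=p$ we get (a).

If $m=0$, write $c$ for $r$. Then $1 \leq c \leq p-1$ and
\[
H^{s-2c,\, d+cp^{i+1}}(\Gamma_{i+1}; S^{c}V_{i+2}) \neq 0.
\]
These coefficients are trivial over $K_{i+1}$, so we can apply
\eqref{eqn-ce} and \eqref{eqn-trivial} again. A term
$\Lambda^{a}V_{i+2}$ contributes only if $p$ divides $c+a$. Since $2c+a
\leq 2p-1$, we must have $c+a=p$. This gives (b).
\end{proof}

\begin{lemma}\label{lemma-move}
Suppose that $d \equiv wp^{i} \pmod{p^{i+1}}$, where $w \geq 0$. Assume
that $c+a \leq p-1+w$ and $s<p-w$. If $N_{i}(c,a;s,d) \neq 0$, then
\[
N_{i+1}(c',a';\, s-\gamma,\, d-wp^{i}) \neq 0
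\]
for one of the following choices, with $c', a' \geq 0$:
\begin{enumerate}
\item $(c',a') = (c-w,\, a)$ and $\gamma = 2c'$;
\item $(c',a') = (c-w+1,\, a-1)$ and $\gamma = 2c'$;
\item $w=0$, $(c',a') = (c+1,\, a-1)$, and $\gamma=1$.
\end{enumerate}
\end{lemma}

We call the passage from $(c,a)$ to $(c',a')$ a \emph{move}, and we call
$\gamma$ its \emph{cost}. Every move lowers $c+a$ by $w$.

\begin{proof}
Choose $r$ so that the $r$th summand is nonzero. The comodule
$\Lambda^{a}V_{i}$ is an extension of $\Lambda^{a}V_{i+1}$ by $x_{i}
\wedge \Lambda^{a-1}V_{i+1}$. So for some $\epsilon \in \{0,1\}$ with
$\epsilon \leq a$,
\[
H^{s-2r,\, d+(r-\epsilon)p^{i}}(\Gamma_{i};\, S^{c}V_{i} \otimes L) \neq
0, \qquad L = \Lambda^{a-\epsilon}V_{i+1} \otimes S^{r}V_{i+1}.
\]
Here $L$ is a $\Gamma_{i+1}$-comodule concentrated in degrees divisible
by $p^{i+1}$. Put $v = w+r-\epsilon$, so $v \geq -1$. To use
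\eqref{eqn-ce}, we need to know $H^{n}(K_{i}; S^{c}V_{i})$ for $n \leq
s-2r$, in degrees congruent to $vp^{i}$ modulo $p^{i+1}$.

The standard complex computing $H^{*}(\vv_{i}; S^{c}V_{i})$ is a direct
sum of complexes $\Omega(u)$, $u \in \Z$, where
\[
\Omega(u)^{m} = x_{i}^{u+m}\, S^{c-u-m}V_{i+1} \otimes
\Lambda^{m}V_{i+1}, \qquad m \geq \max(0,-u).
\]
This is the polynomial de Rham complex in total degree $c-u$, with the
terms $m<-u$ removed. Its internal degrees are congruent to $up^{i}$, so
we only need $u \equiv v \pmod{p}$. We have
\[
c-v \leq c+a-w \leq p-1,
\]
so $\Omega(u)=0$ for $u \geq v+p$. If $u \leq v-p$, then $\Omega(u)$
begins in degree at least $p-v \geq p-w-r > s-2r$. So only $\Omega(v)$
matters. The de Rham complex is exact in total degrees $1, \dots, p-1$.
Therefore $\Omega(v)$ has cohomology in just two cases:
\begin{itemize}
\item $v=c$, when the cohomology is $\Fp$ in degree $0$;
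\item $v=-1$, when it is the comodule $S^{c+1}V_{i+1}$ of closed
one-forms, in degree $1$.
\end{itemize}
In either case, the relevant part of \eqref{eqn-fp} has at most one
nonzero row in total degrees up to $s-2r$, and no nonzero row below that
one. So no differential enters or leaves it in this range. The groups
$H^{n}(K_{i}; S^{c}V_{i})$ that we need are thus the tensor products of
the cohomology of $\Omega(v)$ with the symmetric powers of $V_{i+2}$.

Now apply \eqref{eqn-ce}. If $v=c$, then $r = c-w+\epsilon$, and we get
move (a) or (b) according as $\epsilon$ is $0$ or $1$. If $v=-1$, then
$w=r=0$ and $\epsilon=1$, and we get move (c).
\end{proof}

\subsection{Three computations}

\begin{proposition}\label{prop-line}
For $2 \leq J \leq p$, the group $H^{2p-1,\,(p-1)p^{J}}(P_{<p})$ is
spanned by $h_{J-1} b_{J-2}^{p-1}$.
\end{proposition}

\begin{proof}
Let $d=(p-1)p^{J}$. Since $|\xi_{p}^{p}| > d$, the Hopf algebra of $p$th
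powers in $P_{<p}^{\vee}$ agrees with $\Gamma_{1}$ through degree $d$.
So the proof of Lemma~\ref{lemma-start} applies in this degree with
$\Gamma_{0}$ replaced by $P_{<p}^{\vee}$. We make this replacement, and
we claim that
\[
H^{2p-1,d}(\Gamma_{i+1}) \to H^{2p-1,d}(\Gamma_{i})
\]
is onto for $0 \leq i \leq J-3$.

Case (a) of Lemma~\ref{lemma-start} cannot occur. When $i=0$, the Lie
algebra now has dimension $p-1$, so its $p$th exterior power is zero.
When $i \geq 1$, the comodule $\Lambda^{p}V_{i+1}$ begins in degree at
least $p^{i+p}+p^{i+1} > d+p^{i+1}$.

Suppose that case (b) occurs, so that $N_{i+2}(c,p-c;\, p-1-c,\,
d+p^{i+2}) \neq 0$. Apply Lemma~\ref{lemma-move} at the indices $i+2,
\dots, J-1$, the first time with $w=1$ and afterwards with $w=0$. There
are at most $p-2$ moves. By \eqref{eqn-end}, their total cost is $p-1-c$,
and together they lower $a$ by at least $p-c-1$. A move with $w=0$ which
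lowers $a$ costs at least $1$. There are three possibilities.
\begin{itemize}
\item The first move lowers $a$. It costs $2c$, so the total cost is at
least $2c + (p-c-2) > p-1-c$.
\item The first move does not lower $a$, and $c \geq 2$. It costs $2c-2$,
so the total cost is at least $2c-2+(p-c-1) > p-1-c$.
\item The first move does not lower $a$, and $c=1$. Then $p-2$ more moves
are needed, but at most $p-3$ remain.
\end{itemize}
Each is a contradiction, and the claim follows.

It remains to consider $H^{2p-1,d}(\Gamma_{J-2}) \cong
H^{2p-1,\,(p-1)p^{2}}(P)$. The generators of the May $E_{1}$-term in
degrees at most $(p-1)p^{2}$ are the exterior classes $h_{0}$,
$[\xi_{2}]$, $h_{1}$, $h_{2}$ and the polynomial classes $b_{0}$,
$b_{1}$. The first two have degree $-1$ modulo $p$ and the others have
degree divisible by $p$, so the first two cannot appear. The only
monomial in the required bidegree is $h_{1}b_{0}^{p-1}$.
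\end{proof}

\begin{proposition}\label{prop-nonzero}
If $p \geq 5$, then $b_{j}^{p-1}$ is nonzero in $H^{*}(P)$ for every $j$.
\end{proposition}

\begin{proof}
The class is nonzero in $H^{*}(\Gamma_{j})$, because $b_{0}^{p-1}$ is
nonzero in $H^{*}(P)$. Its internal degree is $d = (p-2)p^{j+2} +
p^{j+1}$. It suffices to show that $H^{2p-2,d}(\Gamma_{i+1}) \to
H^{2p-2,d}(\Gamma_{i})$ is one-to-one for $i<j$.

If it is not, then Lemma~\ref{lemma-start} gives a nonzero group
$N_{l}(c,p-c;\, s,\, d+p^{l})$ with $l \leq j+1$ and $s \leq p-3$. Apply
Lemma~\ref{lemma-move} at the indices $l, \dots, j+1$. If $l \leq j$, the
values of $w$ are $1, 0, \dots, 0, 1$. If $l=j+1$, there is one move,
with $w=2$. We end with a nonzero group
\[
N_{j+2}(c',a';\, s',\, (p-2)p^{j+2}), \qquad c'+a'=p-2.
\]
By \eqref{eqn-end} we have $c' \geq p-3$. The last move has $w>0$, so it
costs $2c' \geq 2(p-3)$. This is larger than $s$, a contradiction.
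\end{proof}

\begin{proposition}\label{prop-stem}
Suppose that $p \geq 5$, $j \geq 1$, and $1 \leq k \leq 2p-3$. In Adams
filtration $k+2$ and stem $qp^{j+1}-2$, the group $H^{*}(A)$ is spanned
by $a_{0}^{k} b_{j}$.
\end{proposition}

\begin{proof}
A summand of \eqref{eqn-cess} in this stem has $\sigma \equiv 2 \pmod{q}$.
Since $k+2<2p$, we must have $\sigma=2$. So the group is $H^{2,\,d+k}(P;
S^{k}V_{0})$, where $d=(p-1)p^{j+1}$. Filter $S^{k}V_{0}$ by powers of
$x_{0}$. The quotients are $x_{0}^{k-c} S^{c}V_{1}$ for $0 \leq c \leq k$,
and the one with $c=0$ is a subcomodule. It contributes $a_{0}^{k}
H^{2,d}(P)$, which is spanned by $a_{0}^{k}b_{j}$, because $b_{j}$ is the
only monomial of bidegree $(2,d)$ in the May $E_{1}$-term.

Suppose that $H^{2,\,d+c}(P; S^{c}V_{1}) \neq 0$ for some $c \geq 1$. By
\eqref{eqn-ce} and \eqref{eqn-trivial}, there is an $a \leq 2$ such that
$p$ divides $c+a$ and $N_{1}(c,a;\, 2-a,\, d+c+a) \neq 0$. Since $c \leq
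2p-3$, we have $c+a=p$. Lemma~\ref{lemma-move} applies with $w=1$, and
any move costs at least $2(c-1) \geq 2(p-3) > 2$. This is impossible.
\end{proof}

\section{Relations among the classes \texorpdfstring{$b_{j}$}{bj}}
\label{sec-relations}

We begin with two relations which come from upper triangular matrices.

\begin{lemma}\label{lemma-matrix}
In $H^{*}(P_{<p})$ we have
\[
\kappa^{p} \doteq b_{0} b_{1} \cdots b_{p-1} \qquad \text{and} \qquad
\kappa\, \theta_{0,p-1} \doteq b_{0}\, \theta_{1,p}.
\]
Hence $b_{0} b_{1} \cdots b_{p-1}$ and $b_{0}\theta_{1,p}$ are zero in
$H^{*}(P)$.
\end{lemma}

\begin{proof}
Let $U$ be the polynomial Hopf algebra on \emph{independent} variables
$g_{ij}$, where $0 \leq i<j \leq p$ and $(i,j) \neq (0,p)$, with the same
coproduct formula as before. It maps to $P_{<p}^{\vee}$, and all of the
classes in the statement are defined over $U$; for $b_{i}$ we use
$\beta(g_{i,i+1})$. Grade $U$ by the free abelian group on $\omega_{0},
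\dots, \omega_{p}$, giving $g_{ij}$ weight $\omega_{j}-\omega_{i}$. The
two sides of the first relation have weight $p(\omega_{p}-\omega_{0})$.
The two sides of the second have weight $\omega_{1} + \dots + \omega_{p}
- p\omega_{0}$. All four are visible by Lemma~\ref{lemma-visible}. So it
suffices to show that $H^{2p}(U)$ and $H^{p+1}(U)$ have dimension at most
one in these respective weights.

Adjoining the $g_{ij}$ one at a time, in order of increasing $j-i$, shows
that $H^{*}(U)$ is a subquotient of $\bigotimes H^{*}(\Fp[g_{ij}])$ as a
graded vector space. This tensor product has exterior generators of
degree $1$ and weight $p^{r}(\omega_{j}-\omega_{i})$ for $r \geq 0$, and
polynomial generators of degree $2$ and the same weights for $r \geq 1$.
Think of such a generator as an arrow from $i$ to $j$ of multiplicity
$p^{r}$. A monomial has at most $p-1$ arrows of multiplicity one leaving
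any vertex. So if the total multiplicity leaving a vertex is $p$, it is
carried by a single arrow.

In weight $p(\omega_{p}-\omega_{0})$, apply this remark repeatedly to the
lowest vertex from which an arrow leaves. We find that a monomial is a
path from $0$ to $p$ made of arrows of multiplicity $p$. It has degree
$2p$ only if it has $p$ arrows and all of them are polynomial generators.
There is one such monomial.

In weight $\omega_{1} + \dots + \omega_{p} - p\omega_{0}$, a single arrow
of multiplicity $p$ leaves $0$. It ends at $1$, since $\omega_{1}$ has a
positive coefficient. Then the total multiplicity leaving $1$ is $p-1$,
so all of the arrows $1 \to 2, \dots, 1 \to p$ of multiplicity one occur.
This accounts for the whole weight. The monomial has degree $p+1$ only if
its first arrow is a polynomial generator, so again there is one such
monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-relations}]
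Part (c) is contained in Lemma~\ref{lemma-matrix}.

Consider the class $\kappa\, \theta_{0,p-1}\, \chi_{2,p}$ in
$H^{*}(P_{<p})$. Its cohomological degree is $2+(p-1)+(p-2) = 2p-1$, and
its internal degree is
\[
(p^{p}-1) + \sum_{k=1}^{p-1}(p^{k}-1) + \sum_{k=2}^{p-1}(p^{p}-p^{k}) =
(p-1)p^{p}.
\]
It is visible by Lemma~\ref{lemma-visible}, so by
Proposition~\ref{prop-line},
\[
\kappa\, \theta_{0,p-1}\, \chi_{2,p} \doteq h_{p-1} b_{p-2}^{p-1}.
\]
Therefore $h_{p-1} b_{p-2}^{p-1} = 0$ in $H^{*}(P)$. Applying $\PP^{0}$
repeatedly gives $h_{j+1}b_{j}^{p-1}=0$ for $j \geq p-2$. Applying
$\beta\PP^{0}$ to this gives $b_{j+1}^{p}=0$. Together with
Proposition~\ref{prop-nonzero}, this proves (b). It also proves all of (a)
except the relation $h_{0}b_{p-2}^{p}=0$.

For that relation, put $\zeta = \beta\PP^{0}\chi_{0,p-2}$. The class
$h_{0}\, \theta_{0,p-1}\, \zeta$ is visible and has cohomological degree
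$2p-1$. Its internal degree is
\[
(p-1) + \sum_{k=1}^{p-1}(p^{k}-1) + \sum_{k=1}^{p-2}(p^{p-1}-p^{k}) =
(p-1)p^{p-1}.
\]
By Proposition~\ref{prop-line} again, $h_{p-2}b_{p-3}^{p-1} \doteq
h_{0}\, \theta_{0,p-1}\, \zeta$. Apply $\beta\PP^{0}$ to get
\[
b_{p-2}^{p} \doteq b_{0}\, \theta_{1,p}\, \PP^{0}\zeta \pm h_{1}\,
\beta\PP^{0}(\theta_{0,p-1}\, \zeta).
\]
The first term is zero in $H^{*}(P)$ by Lemma~\ref{lemma-matrix}. So
$b_{p-2}^{p}$ is a multiple of $h_{1}$ there, and it is annihilated by
$h_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-height}(b)]
By part (a), $b_{1}^{k} \neq 0$ when $pk<e$. For the upper bound, multiply
the relations \eqref{eqn-toric} for $1 \leq j \leq p-1$ to get
\[
b_{1}^{e} \doteq b_{0}^{e-(p-1)} b_{1} \cdots b_{p-1}.
\]
Since $e \geq p$, this is zero by Theorem~\ref{thm-relations}(c).
\end{proof}

\section{The Adams differentials}\label{sec-diff}

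We first prove Toda's formula in the $p$-local Adams--Novikov spectral
sequence. Ravenel \cite{ravenel-arf} obtained it modulo elements
annihilated by a power of $\beta_{1}$. We need it with no indeterminacy,
in order to conclude that some differentials vanish. In this section
internal degrees are not halved.

The element $t_{1} \in BP_{*}BP$ is primitive and represents
$\alpha_{1}$ up to a unit. Put
\[
\tilde{h}_{j} = [t_{1}^{p^{j}}] \in \Ext^{1,\,qp^{j}}(BP_{*}/p), \qquad
\tilde{b}_{j} = \delta \tilde{h}_{j+1} \in \Ext^{2,\,qp^{j+1}}(BP_{*}),
\]
where $\delta$ is the integral Bockstein. Thus $\tilde{b}_{j}$ is
represented modulo $p$ by $\pm\beta(t_{1}^{p^{j}})$.

\begin{proposition}\label{prop-toda}
For $j \geq 1$, we have $d_{2p-1}(\tilde{b}_{j}) \doteq \alpha_{1}
\tilde{b}_{j-1}^{\,p}$ in the Adams--Novikov spectral sequence.
\end{proposition}

\begin{proof}
We work $p$-locally. The spectra
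\[
F_{k} = \Tot \tau_{\geq kq}(MU^{\wedge \bullet+1})
\]
form a filtered $E_{\infty}$ ring $F$; this is the filtered sphere of
\cite{gikr}, restricted to indices divisible by $p-1$. Its spectral
sequence is a reindexing of the Adams--Novikov spectral sequence
\cite[Section 6]{levine}. By sparseness,
\[
\pi_{n} \gr_{k}F = \Ext^{kq-n,\,kq}(BP_{*}),
\]
and the connecting map $\partial: \gr_{k}F \to \Sigma \gr_{k+1}F$ induces
$d_{2p-1}$. The graded $E_{\infty}$ ring $\gr F$ is the one given by the
cobar complex. So the Dyer--Lashof operations on its mod $p$ homotopy are
the algebraic Steenrod operations, up to indexing and units. We have
$\gr_{0}F = H\Z_{(p)}$ and $\gr_{1}F = \Sigma^{q-1}H\Fp$, generated by
$\alpha_{1}$. The connecting map between these is the first $k$-invariant
of the sphere, which is a nonzero multiple of $P^{1}$.

Put $k=p^{j}$ and $n=kq-2$, and let $M = S^{n} \cup_{p} e^{n+1}$. Let $y$
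and $x = \beta y$ be the generators of $H_{*}(M;\Fp)$. The class
$\tilde{h}_{j}$ determines a map $f: M \to \gr_{k}F$, which is
$\pm\tilde{b}_{j-1}$ on the bottom cell. Let $Z$ be the filtered spectrum
with $Z_{k+1} = \Sigma^{-1}M$ and all other terms zero. Then $\gr_{k}Z =
M$ and $\gr_{k+1}Z = \Sigma^{-1}M$. A map $Z \to F$ is the same as a map
from $\Sigma^{-1}M$ to the fiber of $F_{k+1} \to F_{k}$, so $f$ gives such
a map. Writing $D_{p}$ for the $p$th extended power, we obtain a map of
filtered spectra
\[
Y = F \wedge D_{p}Z \to F.
\]
The functor $\gr$ is symmetric monoidal and preserves colimits, so
\begin{align*}
\gr_{pk} Y &= H\Z_{(p)} \wedge D_{p}M, \\
\gr_{pk+1} Y &= (\Sigma^{q-1}H\Fp \wedge D_{p}M) \vee
(H\Z_{(p)} \wedge D_{p-1}M \wedge \Sigma^{-1}M).
\end{align*}

Let $l = (n+2)/2$, and let $z \in H_{pn+q}(D_{p}M; \Z_{(p)})$ be the
integral Bockstein of $Q^{l}y$. The image of $Q^{l}y$ in the mod $p$
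homotopy of $\gr F$ has cohomological degree $pkq-(pn+q+1)=1$. So it is a
unit multiple of $\PP^{0}\tilde{h}_{j} = \tilde{h}_{j+1}$, and $z$ maps to
a unit multiple of $\tilde{b}_{j}$.

We compute $\partial z \in \pi_{pn+q-1}\gr_{pk+1}Y$. Since $n$ is even,
$H_{*}(D_{p-1}M;\Fp)$ has basis $x^{p-1}$, $x^{p-2}y$. So the second wedge
summand has no homotopy above degree $pn+1$, and $pn+1 < pn+q-1$. The
component of $\partial z$ in the first summand is given by the
$k$-invariant, so it is a unit multiple of $\alpha_{1} \cdot P^{1}_{*}\beta
Q^{l}y$. By the Nishida relations \cite[Theorem III.1.1]{bmms},
\[
P^{1}_{*}\beta Q^{l}y = (\text{a scalar}) \cdot \beta Q^{l-1}y \pm
Q^{l-1}\beta y.
\]
Here $Q^{l-1}y=0$ because $2(l-1)<|y|$, and $Q^{l-1}x = x^{p}$ because
$2(l-1)=|x|$. Hence $\partial z \doteq \alpha_{1}x^{p}$, and this maps to
$\pm\alpha_{1}\tilde{b}_{j-1}^{\,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-diff}]
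The map $BP \to H\Fp$ induces a map from the Adams--Novikov spectral
sequence to the Adams spectral sequence. Up to units, it sends
$\tilde{b}_{j}$ to $b_{j}$ and $\alpha_{1}$ to $h_{0}$. The source has no
differentials $d_{r}$ with $2 \leq r<2p-1$. So $b_{j}$ survives to
$E_{2p-1}$, and Proposition~\ref{prop-toda} gives $d_{2p-1}(b_{j}) \doteq
h_{0}b_{j-1}^{p}$.

If $j \geq p-1$, this is zero by Theorem~\ref{thm-relations}(a).

Suppose that $j \leq p-2$. If $p=3$, then $j=1$, and the differential is
nonzero by Toda's theorem \cite{toda1}. So assume that $p \geq 5$. We have
\[
p^{2}[j-1] \leq p^{2}[p-3] < [p-1] \leq e,
\]
so $h_{0}b_{j-1}^{p}$ is nonzero at $E_{2}$ by
Theorem~\ref{thm-height}(a). If it were hit by some $d_{r}$ with $2 \leq r
\leq 2p-2$, then the source would lie in the stem of $b_{j}$ and in
filtration $2p+1-r$. By Proposition~\ref{prop-stem}, the source would be a
multiple of $a_{0}^{2p-1-r}b_{j}$. But this is a $d_{r}$-cycle, since both
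$a_{0}$ and $b_{j}$ are. So $h_{0}b_{j-1}^{p}$ is nonzero at $E_{2p-1}$.
\end{proof}

\section{Discussion}\label{sec-discussion}

\subsection{The Adams--Novikov classes}

Ravenel \cite{ravenel-arf} showed that the classes $\tilde{b}_{j}^{\,p}$
are all nonzero. Our relations show that they move very quickly out of
sight of ordinary homology. Let $I = (p, v_{1}, v_{2}, \dots) \subset
BP_{*}$. Recall that a class has \emph{algebraic Novikov filtration} at
least $N$ if it is represented by a cocycle with coefficients in $I^{N}$.

\begin{corollary}
For $j \geq p-2$, the class $\tilde{b}_{j}^{\,p}$ has algebraic Novikov
filtration at least $p^{j-p+2}-1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-relations}(a), the class
$\tilde{h}_{p-1}\tilde{b}_{p-2}^{\,p-1} \in \Ext(BP_{*}/p)$ maps to zero in
$\Ext(BP_{*}/I) \cong H^{*}(P)$. So it has a representative with
coefficients in $I$. The $p$th power map on the mod $p$ cobar complex
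raises the indices by one and carries $I^{N}$ into $I^{pN}$. Hence
$\tilde{h}_{j+1}\tilde{b}_{j}^{\,p-1}$ has filtration at least $p^{j-p+2}$.
Its image under $\delta$ is $\tilde{b}_{j}^{\,p}$, and $\delta$ lowers
filtration by at most one.
\end{proof}

This does not imply that the Adams differentials on the $b_{j}$ have
unbounded length. A target of larger Adams--Novikov filtration and smaller
algebraic Novikov filtration could intervene.

\begin{question}
For $p \geq 5$ and $j \geq p-1$, what is the Adams differential on $b_{j}$?
Is its length bounded as $j$ grows?
\end{question}

\subsection{The classes \texorpdfstring{$b_{nn}$}{bnn}}

By Lemma~\ref{lemma-visible}, $b_{1}$ is not nilpotent in
$H^{*}(P_{<p})$. So no argument which uses only the coproducts of
$\xi_{1}, \dots, \xi_{p-1}$ can prove its nilpotence. This explains why the
argument in \cite[Appendix A]{palmieri-odd}, which for $b_{1}$ stops at
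$\xi_{3}$, is confined to the prime 3.

The theorem of Burklund, Levy, and Pstr\k{a}gowski says more generally that
$b_{nn} = \beta(\xi_{n}^{p^{n}})$ is nilpotent in the cohomology of the
quotient Hopf algebra $\Fp[\xi_{n}, \xi_{n+1}, \dots]$. Our lower bound
extends to these classes. Put $\ell=p^{n}$, replace $[j]$ by
$(\ell^{j}-1)/(\ell-1)$ in the definition of $e_{k}$, and use the Hopf
algebra $R[T]/(T^{\ell}-\lambda T)$ over $R =
\Fp[\lambda]/(\lambda^{e_{p}})$. Send $\xi_{nk}$ to $\lambda^{e_{k}}T^{k}/k!$
for $k<p$, and send all other generators to zero. The proof of
Lemma~\ref{lemma-exp} shows that this is a map of Hopf algebras, and it
sends $b_{nn}$ to $\lambda^{p}\beta(T)$. So the height of $b_{nn}$ is greater
than $p^{n(p-2)-1}$.

\subsection{Exact heights}

The upper bound in Theorem~\ref{thm-height}(b) is not always attained. At
$p=3$ it is $5$, while Nakamura's relation gives $b_{1}^{4}=0$.

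\begin{question}
What is the exact height of $b_{j}$ for $1 \leq j \leq p-2$?
\end{question}

Our results show that $b_{j}^{p} \neq 0$ for $j \leq p-3$ and that
$b_{j}^{p}=0$ for $j \geq p-1$. For $j=p-2$ we have shown only that
$b_{j}^{p}$ is a multiple of $h_{1}$.

\end{document}
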